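\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Strong traces for non-convex Hamilton--Jacobi equations\\ in two space dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Lipschitz viscosity solutions of $u_t+H(Du)=0$ in a planar domain, with no convexity assumption on $H$. Under explicit conditions, satisfied by a generic smooth Hamiltonian, we prove that the gradient has a strong trace: at almost every boundary point, the solution is differentiable and its gradient has a non-tangential limit. This is a Hamilton--Jacobi counterpart of the trace theorems of Vasseur and Panov for scalar conservation laws. It implies that the relaxed boundary condition of Guerand and of Forcadel, Imbert and Monneau holds pointwise almost everywhere. For the Neumann problem, it gives the Bardos--Le Roux--N\'ed\'elec condition. We also show that the condition which suffices in dimension one, namely that the graph of $H$ contains no segment, does not suffice in dimension two, even for a coercive polynomial.
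\end{abstract}

\section{Introduction}

A first order equation can overrule the condition prescribed at the boundary. For coercive non-convex Hamilton--Jacobi (HJ) equations, the condition that survives was identified by J.~Guerand \cite{G} in dimension one, and by N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM} in any dimension. If $u_t+F_0(Du)=0$ is imposed in the weak viscosity sense, then a \emph{relaxed} condition $u_t+\mathfrak RF_0(Du)=0$ holds in the strong viscosity sense.

This is a statement about test functions. In dimension one it can be turned into a statement about the solution itself. The derivative $u_x$ solves a scalar conservation law, so it has a strong trace when $H$ is nowhere affine \cite{V,P}, and this trace belongs to the \emph{germ} $\{H=\mathfrak RF_0\}$. This is how relaxation is connected with the Bardos--Le Roux--N\'ed\'elec (BLN) condition \cite{BLN}; see \cite[Subsection 6.2]{FIM} and \cite{FIMg}.

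In higher dimension the gradient no longer solves a scalar conservation law. R.~Monneau \cite{M} proved that strong traces still exist if $H$ is strictly convex. We prove that they exist in two space dimensions for generic non-convex Hamiltonians.

\subsection{Setting and assumptions}

Let $H\in C^\infty(\R^2)$. We write $X=(t,x)\in\R\times\R^2$ and $\nabla u=(u_t,Du)$, and we study
\begin{equation}\label{eq:HJ}
\bH(\nabla u):=u_t+H(Du)=0 .
\end{equation}
Solutions are always viscosity solutions. We set $K=\{\bH=0\}\subset\R^3$. The characteristic direction at $P=(-H(p),p)\in K$ is $\xi(P)=(1,DH(p))$.

We call $p$, or the corresponding point of $K$, \emph{non-degenerate} in two cases: when $D^2H(p)$ is invertible, and when its kernel is a line $\R b$ with $D^3H(p)[b,b,b]\neq0$. In the second case $p$ is a \emph{fold}. Let $\mathcal D$ be the set of the remaining, \emph{degenerate}, points. We assume:
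\begin{itemize}
\item[(A1)] for all $p$ and all $\nu\ne0$, there is $j\ge2$ such that $D^jH(p)[\nu,\dots,\nu]\ne0$;
\item[(A2)] $\mathcal D$ is at most countable.
\end{itemize}
Let $Q\subset\R^3$ be open and let $\Sigma$ be a relatively open part of $\partial Q$ which is a $C^1$ surface with $Q$ on one side. We assume:
\begin{itemize}
\item[(A3)] at almost every point of $\Sigma$, there is at most one $p\in\mathcal D$ such that $(1,DH(p))$ is tangent to $\Sigma$.
\end{itemize}
For instance, the double well $H(p)=(p_1^2-1)^2+p_2^2$ satisfies (A1) and has $\mathcal D=\emptyset$, so every $\Sigma$ is allowed. A generic smooth $H$ satisfies (A1), (A2), and (A3) for all $\Sigma=(0,T)\times\partial\Omega$ at once (Proposition~\ref{p:generic}). Characteristics may enter the domain, leave it, or be tangent to its boundary.

\subsection{Main results}

For a Lipschitz function, $\partial u(X)$ denotes Clarke's gradient \cite{C}, the convex hull of the limits of $\nabla u(X_k)$ as $X_k\to X$.

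\begin{theo}[Strong traces]\label{t:trace}
Assume {\rm(A1)--(A3)}. Let $u$ be Lipschitz continuous in $Q\cup\Sigma$ and solve \eqref{eq:HJ} in $Q$. For almost every $X_0\in\Sigma$ there is $P_0\in K$ such that
\[
u(X)=u(X_0)+P_0\cdot(X-X_0)+o(|X-X_0|)\quad\text{in }Q\cup\Sigma,
\]
and $\partial u(X)\to\{P_0\}$ as $X\in Q$ tends to $X_0$ non-tangentially.
\end{theo}

No boundary condition is imposed in this theorem. When there is one, we get the following.

\begin{cor}[The relaxed condition holds pointwise]\label{c:germ}
Let $\Omega\subset\R^2$ be a $C^1$ domain and $\Sigma=(0,T)\times\partial\Omega$. Assume {\rm(A1)--(A3)} and that $H$ is coercive. Let $F_0(t,x,p)$ be continuous and non-decreasing in the outward normal component of $p$. Let $u$ be a Lipschitz weak solution of \eqref{eq:HJ} in $(0,T)\times\Omega$ with $u_t+F_0(t,x,Du)=0$ on $\Sigma$. Then its trace satisfies
\[
-u_t=H(Du)=\mathfrak RF_0(t,x,Du)\quad\text{almost everywhere on }\Sigma .
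\]
For the Neumann problem, the same holds with the Godunov flux $N$ of \cite[Theorem 1.5]{FIM} in place of $\mathfrak RF_0$. This is the BLN condition.
\end{cor}

\begin{cor}[Continuity in time]\label{c:time}
Assume {\rm(A1)} and {\rm(A2)}. If $u$ is a Lipschitz solution in $(0,T)\times\R^2$, then $Du\in C([0,T];L^1_{\rm loc}(\R^2))$.
\end{cor}

In dimension one, (A1) alone is more than enough for Theorem~\ref{t:trace}. This is not so in dimension two.

\begin{theo}[A polynomial Hamiltonian without traces]\label{t:counter}
The coercive polynomial
\[
H(p)=(|p|^2-2p_1)^2\,(|p|^2-2p_2)^2
\]
satisfies {\rm(A1)}. Equation \eqref{eq:HJ} has a Lipschitz solution in $\{x_2>0\}$ which vanishes on the boundary and is differentiable at no boundary point.
\end{theo}

\subsection{Comments}

\paragraph{Strategy of the proof.} We must show that, at almost every boundary point, the blow-ups of $u$ depend only on the normal variable, up to a linear function. There are three steps.
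\begin{enumerate}
\item Clarke gradients of solutions are upper semi-continuous under uniform convergence, in the interior and, in a suitable form, up to a flat boundary with linear data (Proposition~\ref{p:usc}). This takes the place of semi-concavity.
\item At a typical boundary point, a tangential oscillation that occurs at arbitrarily small scales occurs at all small scales (Lemma~\ref{l:allscales}). A blow-up is then a \emph{cascade}: it oscillates near every boundary point.
\item Cascades do not exist (Proposition~\ref{p:cascade}). The delicate case is that of characteristics tangent to the boundary, which is also the case of Theorem~\ref{t:counter}.
\end{enumerate}

\paragraph{Scope.} We treat two space dimensions and Hamiltonians independent of $(t,x)$. The dimension is used in Section~\ref{s:wrinkle} and in Lemma~\ref{l:T}. We do not know whether Theorem~\ref{t:trace} holds for generic $H$ in dimension three.

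\subsection{Review of literature and known results}

\paragraph{Scalar conservation laws.} Strong traces were obtained by A.~Vasseur \cite{V} for genuinely nonlinear fluxes, and in a generalized form by E.~Panov \cite{P} for continuous fluxes. Both proofs rest on the entropy structure. L.~Silvestre \cite{S} proved pointwise oscillation estimates in a spirit close to Corollary~\ref{c:usc}.

\paragraph{Convex Hamiltonians.} The closest work is \cite{M}. There, traces follow from a Liouville theorem: a solution in a half-space with zero boundary data depends only on the normal variable. The same work shows that this Liouville theorem fails without convexity. The three steps above replace it.

\paragraph{Non-convex Hamiltonians.} Uniqueness for boundary and junction problems is studied in \cite{G,LS,FIMt}. L.~C.~Evans \cite{E} investigated the structure of gradients by adjoint and compensated compactness methods. We know of no earlier general trace theorem for non-convex Hamiltonians in more than one space dimension.

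\paragraph{Tools.} We use concave test functions in the doubling of variables, as in \cite{IL}, and test functions depending on the unknown, as in the weak Bernstein method \cite{B}. The translation invariance of blow-ups at typical points is an idea of D.~Preiss \cite{Pr}.

\subsection{Organisation of the article}

Section~\ref{s:back} contains a propagation lemma. The first step above occupies Sections~\ref{s:wrinkle} and~\ref{s:usc}. Cascades are ruled out in Section~\ref{s:half}. The main results are proved in Section~\ref{s:trace}.

\paragraph{Notation.} $B_r(X)$ is an open ball, $B_r=B_r(0)$, and $D^\pm$ are the super- and subdifferentials. Ellipsoids are closed and solid, and $\mathsf s_E(Z)=\max_{P\in E}P\cdot Z$. We recall from \cite{C} that $\partial u$ is upper semi-continuous, contains $D^\pm u$, and satisfies the mean value theorem. Its extreme points are limits of gradients, which can be taken outside any given null set.

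\section{Backward propagation}\label{s:back}

\begin{lem}[Propagation of pairs]\label{l:prop}
Let $\bar P\in K$ with $|\bar P|\le L$, and $\bar\xi=\xi(\bar P)$. There is $C_0=C_0(H,L)$ such that the following holds for $0<\sigma\le1/C_0$ and $\tau>0$. Let
\[
F(X,Y)=U(X)-V(Y)-\varphi(X-Y),
\]
where $U,V$ are continuous, and $\varphi$ is lower semi-continuous and equals $+\infty$ outside a bounded set. Let $F(X_0,Y_0)>0$. Assume that whenever $F(X,Y)>0$ and $Y$ is within distance $C_0\sigma(1+\tau)$ of the segment $[Y_0-\tau\bar\xi,Y_0]$,
\begin{itemize}
\item[(i)] $F(X,Y)\le\sigma^2$, $\varphi$ is $C^1$ near $X-Y$, $U$ is a subsolution near $X$, and $V$ is a supersolution near $Y$;
\item[(ii)] if $\nabla\varphi(X-Y)\in D^+U(X)$, then $|\nabla\varphi(X-Y)-\bar P|\le\sigma$.
\end{itemize}
Then there is a pair with $F(X,Y)>0$ and
\[
|Y-Y_0+\tau\bar\xi|+|V(Y)-V(Y_0)+\tau\bar P\cdot\bar\xi|\le C_0\sigma(1+\tau).
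\]
\end{lem}

\begin{proof}
Subtracting an affine function and passing to a moving frame, we assume that $\bar P=0$, $H(0)=0$, $DH(0)=0$, $Y_0=0$ and $V(0)=0$. For $Y=(t,x)$, set
\[
\Theta(Y,V)=m^2+t_+^2+\eps(t+\tau),\qquad m=\Big(\sqrt{\sigma^2+|x|^2+V^2}-\sigma+C_1\sigma t\Big)_+ .
\]
Maximize $F(X,Y)-\Theta(Y,V(Y))$ for $Y$ in the above neighbourhood with $t\ge-\tau$. For small $\eps\in(0,\sigma)$, the maximum is positive. At a maximum point, $m\le\sigma$ and $t\le\sigma$. So if $C_0$ is large compared with $C_1$, it suffices to show that $t=-\tau$.

If not, the maximum is interior. We get $P=\nabla\varphi\in D^+U(X)$ and $\tilde P\in D^-V(Y)$ with $P-\tilde P=\nabla_Y\Theta+\Theta_V\tilde P$. Here $|\Theta_V|\le2m\le 1/2$ and $|P|,|\tilde P|\le C\sigma$, with $C$ independent of $C_1$ because $C_1\sigma\le1$. On $[P,\tilde P]$ we have $\nabla\bH=(1,O(\sigma))$. Hence
\[
0\ge\bH(P)-\bH(\tilde P)\ge\eps+2m(C_1-C)\sigma ,
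\]
which is absurd for large $C_1$.
\end{proof}

\begin{defi}[Admissible functions]
Let $E$ be an ellipsoid. A Lipschitz function $u$ is \emph{$E$-admissible} if it solves \eqref{eq:HJ} near $X$ and near $Y$ whenever $u(X)-u(Y)>\mathsf s_E(X-Y)$.
\end{defi}

Solutions are admissible. The definition will also cover solutions in a half-space extended by zero.

\begin{cor}[Propagation of slopes]\label{c:prop}
With $\bar P,\sigma,\tau$ as above, let $u$ be $E$-admissible in the $2C_0\sigma(1+\tau)$-neighbourhood of $[X_0-\tau\bar\xi,X_0]$, with $\partial u\subset E\cup B_\sigma(\bar P)$ there. If $\partial u(X_0)\not\subset E$, there is $X$ with $\partial u(X)\not\subset E$ and
\[
|X-X_0+\tau\bar\xi|+|u(X)-u(X_0)+\tau\bar P\cdot\bar\xi|\le2C_0\sigma(1+\tau).
\]
\end{cor}

\begin{proof}
Take $U=V=u$ and $\varphi(Z)=\mathsf s_E(Z)+|Z|^2/\rho$ for $|Z|\le\sqrt\rho$, with $\rho$ small. There are pairs with $F>0$ arbitrarily close to $X_0$. If $F(X,Y)>0$, then $0<|X-Y|\le C\rho$, $F\le C\rho$ and $\nabla\varphi(X-Y)\notin E$. So Lemma~\ref{l:prop} applies, and we conclude with the mean value theorem.
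\end{proof}

\section{Wrinkles}\label{s:wrinkle}

A wrinkle describes a ridge of a subsolution touching a valley of a supersolution, in a very large window. We show that this forces $K$ to have contact of infinite order with a line.

Given $\Lambda_n\to\infty$, a sequence is \emph{moderate} if it is $O(\Lambda_n^k)$ for some $k$, and \emph{negligible} if it is $O(\Lambda_n^{-k})$ for all $k$. In this section we omit $n$, the letter $C$ denotes positive moderate sequences, and statements hold for large $n$. A sequence either has a negligible subsequence or has modulus at least $1/C$. Let $\pi_e$ be the orthogonal projection on $e^\perp$.

\begin{defi}[Wrinkles]
A \emph{wrinkle} at $\bar P\in K$ consists of sequences $\Lambda\to\infty$, $\kappa>0$ negligible, $P\in K$ tending to $\bar P$, unit vectors $e$, and $\Lambda$-Lipschitz functions $U,V$ on $B_{1/\kappa}$ such that:
\begin{itemize}
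\item[(i)] $U(0)=V(0)=0$;
\item[(ii)] $U+P\cdot X$ is a subsolution and $V+P\cdot X$ a supersolution of \eqref{eq:HJ} in $\{U-V>-1/\Lambda\}$;
\item[(iii)] $U(X)-V(Y)\le\Lambda|\pi_e(X-Y)|^2-|X-Y|^2/\Lambda+\kappa$ whenever $|X-Y|\le1/\Lambda$.
\end{itemize}
\end{defi}

\begin{pro}[No wrinkles]\label{p:wrinkle}
Under {\rm(A1)}, there is no wrinkle at a non-degenerate point.
\end{pro}

\begin{proof}
Suppose there is one. Write $P=(-H(p),p)$, $\bar p=\lim p$ and $\xi=\xi(P)$.

\medskip\noindent\textsc{Step 1: contact lines.} Let $\gamma\ge\kappa$ be negligible and $|X|\le\kappa^{-1/2}$. Then
\begin{equation}\label{e:line}
|U|,|V|\le\gamma\text{ at }X\quad\Longrightarrow\quad|U|,|V|\le\gamma^{1/5}\text{ at }X-\tau\xi\ \text{ for }0\le\tau\le\gamma^{-1/5}.
\end{equation}
To see this, add $P\cdot X$ to both functions and apply Lemma~\ref{l:prop} with $\varphi(Z)=P\cdot Z+2\Lambda|Z|^2-3\gamma$ for $|Z|\le1/\Lambda$. We have $F(X,X)>0$ and $F\le4\gamma-\Lambda|Z|^2$, so we can take $\sigma=8\sqrt{\Lambda\gamma}$. By the Lipschitz bound, $|U|,|V|\le C\sqrt\gamma(1+\tau)$ at $X-\tau\xi$.

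\medskip\noindent\textsc{Step 2: normal form.} Condition (iii) survives, with $2\Lambda$ in place of $\Lambda$, if $e$ is moved by at most $1/(2\Lambda)$. Write $e=e_t\xi+(0,\tilde e)$. Since $D^2H(\bar p)\ne0$, we can thus arrange that $|D^2H(p)[\tilde e^\perp,\tilde e^\perp]|\ge1/C$.

For the rest of this proof, $(t,x,y)$ are the coordinates in the basis $\xi,e,(0,\tilde e^\perp)$, and $(\lambda,q,r)$ are the dual ones. This change of variables and those below have moderate norm and moderate inverse. By the implicit function theorem, $\bH(P+\cdot)$ has the sign of $\lambda+h(q,r)$ in a ball of radius $1/C$. Here $h(0)=0$, $Dh(0)=0$, $|h_{rr}(0)|\ge1/C$, and each derivative of $h$ is moderate.

Replacing $(U,V,h)$ by $(-V(t,-x,-y),-U(t,-x,-y),-h)$ if needed, we assume $h_{rr}(0)>0$. After a linear change of $(x,y)$ preserving the $x$-axis,
\[
h(q,r)=\tfrac12r^2+\tfrac12\alpha q^2+O(C|(q,r)|^3).
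\]
In any such coordinates, every sufficiently large moderate $A\ge100$ has two properties. First,
\begin{equation}\label{e:pin}
U(X+Z)-V(X)\le A(Z_t^2+Z_y^2)-Z_x^2/A+\kappa\qquad\text{for }|Z|\le2/A.
\end{equation}
Second, within distance $2/A$ of any point where $|U|,|V|\le1/A$, the viscosity inequalities for $\lambda+h(q,r)=0$ hold for test gradients of norm at most $2/A$. All the points used below are at distance at most $C\kappa^{-1/5}$ from the origin.

By \eqref{e:line}, with $\gamma_1=\kappa^{1/5}$,
\begin{equation}\label{e:axis}
|U(t,0,0)|,\ |V(t,0,0)|\le\gamma_1\qquad\text{for }-1/\gamma_1\le t\le0 .
\end{equation}
So $U\le Ay^2-x^2/A+2\gamma_1$ near this segment. For $|q|\le A^{-4}$, the function $U-qx-2Ay^2-(2\gamma_1t+1)^2$ therefore has an interior maximum, where $|y|\le|q|+2\sqrt{\gamma_1}$. There, $h(q,4Ay)$ is bounded above by a negligible quantity. With $\alpha'=h_{qqq}(0)/6$, Taylor's formula and Young's inequality give
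\[
\tfrac12\alpha q^2+\alpha'q^3\le Cq^4+\text{negligible}\qquad\text{for }|q|\le1/C .
\]
This excludes $\alpha\ge1/C$. If $\alpha$ is negligible, then $\bar p$ is a fold and the $q$-axis tends to the kernel of $D^2H(\bar p)$. In that case $|\alpha'|\ge1/C$, which is excluded as well. Hence $\alpha\le-1/C$ along a subsequence. Rescaling $x$ and enlarging $A$, we assume
\[
h(q,r)=\tfrac12(r^2-q^2)+O(C|(q,r)|^3),\qquad \tfrac12\le h_{rr}\le2\quad\text{in }B_{2/A}.
\]
We extend $h(q,\cdot)$ to $\R$ with the same bounds on $h_{rr}$. Expanding it at $r=\pm q$, we see that its Legendre transform $h_q^*$ satisfies
\begin{equation}\label{e:leg}
h_q^*(\pm q)\le q^2+C|q|^3,\qquad h_q^*(c)\ge|q||c|+\tfrac18(|c|-|q|)^2-C|q|^3\quad(c\in\R).
\end{equation}

\medskip\noindent\textsc{Step 3: reduction to convex equations in one variable.} Set $b=A^{-4}$ and $\beta=b/8$. For a moderate $\ell\ge0$ and an interval $J$, consider the property
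\begin{equation}\label{e:sheet}
|U(t,s,s)|,\ |V(t,s,s)|\le b^2\qquad\text{for }t\in J,\ 0\le s\le\ell .
\end{equation}
Assume it holds, and let $q$ be negligible. Let $T=\{t'\in J,\ -b\le y'\le\ell+b,\ |x'-y'|\le1/A\}$. On the rectangle where $[t-1,t+1]\subset J$ and $-b/4\le y\le\ell+b/4$, define
\[
w_q(t,y)=\max_{X'\in T}\{U(X')-qx'-d'/A\},\qquad v_q(t,y)=\min_{X''\in T}\{V(X'')-qx''+d''/A\},
\]
where $d'=|(t,y)-(t',y')|$ and $d''=|(t,y)-(t'',y'')|$.

Let $s,s'$ be the points of $[0,\ell]$ closest to $y,y'$. By \eqref{e:pin} and \eqref{e:sheet}, we have $U(X')\le(A+2)b^2-(x'-s')^2/A$ in $T$. Comparing a maximizer with $(t,s,s)$ gives $d'+(x'-s')^2\le b/2$. The same holds for minimizers, so both are interior to $T$. It follows that $w_q$ and $v_q$ are $1/A$-Lipschitz, and are a subsolution and a supersolution of
\[
w_t+h(q,w_y)=0 .
\]
Applying \eqref{e:pin} to a maximizer and a minimizer, we also get
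\begin{equation}\label{e:wv}
w_q-v_q\le\kappa+Aq^2-\frac{(x'-x'')^2+d'+d''}{2A}.
\end{equation}

We recall the two halves of the Hopf--Lax formula. The increment of $w_q$ along a segment of duration $\tau$ and velocity $c$ is at most $\tau h_q^*(c)$. Every interior point of a sub-rectangle is the end of a segment, issued from the bottom or a lateral side, along which the increment of $v_q$ is at least $\tau h_q^*(c)$.

\medskip\noindent\textsc{Step 4: new contact points.} Assume in addition that $\kappa\le q^2$ and $|U|,|V|\le q^2$ on $J\times\{(0,0)\}$. Let $0<\rho\le\ell+\beta$ and $[t-1,t+3(\ell+1)/|q|]\subset J$.

Joining $(t_0,y)$ to the axis at speed $|\tilde q|$ and using \eqref{e:leg}, we obtain
\begin{equation}\label{e:low}
w_{\tilde q}(t_0,y)\ge-|\tilde q||y|-Cq^2\qquad\text{for }\tilde q\in\{q/2,q,2q\},\ t\le t_0\le t+\rho/|q| .
\end{equation}
The supersolution formula at $(t+\rho/|q|,0)$ yields a point $(t_0,y)$, with $t_0=t$ or $y$ on a lateral side, such that
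\[
v_q(t_0,y)\le-|q||y|-\frac{(|y|-|q|\tau)^2}{8\tau}+Cq^2,\qquad\tau=t+\rho/|q|-t_0\in(0,\rho/|q|].
\]
With \eqref{e:wv} and \eqref{e:low}, this gives
\begin{equation}\label{e:new}
\big||y|-|q|\tau\big|\le C\sqrt{|q|},\qquad w_q(t_0,y),\ v_q(t_0,y)=-|q||y|+O(Cq^2).
\end{equation}
We claim that $t_0=t$ in each of the following cases:
\begin{itemize}
\item[(a)] $\ell=0$;
\item[(b)] $q>0$ and $|U|,|V|\le q^2$ on $J\times\{(-\beta,-\beta)\}$.
\end{itemize}
Indeed $|y|\le\rho+C\sqrt{|q|}<\ell+b/4$, which settles (a). In case (b) we have $w_q(\cdot,-\beta)\ge q\beta-q^2$, hence $w_q(t_0,y)\ge q\beta-q|y+\beta|-Cq^2$. By \eqref{e:new}, $|y|+\beta-|y+\beta|\le Cq$. Thus $y\ge-Cq$, and the claim follows.

Let $X',X''$ be the extremal points for $w_q(t,y)$ and $v_q(t,y)$. By \eqref{e:wv} and \eqref{e:new}, $d'+d''+|x'-x''|\le C|q|$ and $|U(X')|,|V(X'')|\le C|q|$. Moreover,
\[
-|\tilde q||y|-Cq^2\le w_{\tilde q}\le v_{\tilde q}+Cq^2\le v_q+(q-\tilde q)x''+Cq^2\quad\text{at }(t,y).
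\]
Taking $\tilde q=q/2$ and $\tilde q=2q$, we find $x''=\sign(q)|y|+O(C|q|)$. Therefore
\begin{equation}\label{e:out}
|U|,\ |V|\le C\sqrt{|q|}\quad\text{at }(t,\sign(q)\rho,\pm\rho)
\end{equation}
for one choice of sign, which is $+$ in case (b).

\medskip\noindent\textsc{Step 5: the contact set contains a large flat sheet.} By \eqref{e:axis}, case (a) applies with $q=-\sqrt{\gamma_1}$, $\rho=\beta$ and $t=-1/(2\gamma_1)$. After reflecting $y$ if needed, $|U|,|V|\le\gamma_1^{1/5}$ at $(t,-\beta,-\beta)$. Set $\gamma_2=\gamma_1^{1/25}$. By \eqref{e:line}, there is an interval $J$ of length $1/\gamma_2$ on which $|U|,|V|\le\gamma_2$ along both lines $(x,y)=(0,0)$ and $(x,y)=(-\beta,-\beta)$.

Fix any moderate $\ell_*$. Apply case (b) with $q=\sqrt{\gamma_2}$, successively for $\ell=0,\beta,2\beta,\dots$ up to $\ell_*$. Each time, \eqref{e:out} gives \eqref{e:sheet} for $\ell+\beta$ on an interval shortened by at most $C/q$. Errors do not accumulate, since the constant in \eqref{e:out} depends on $\ell_*$ but not on the step. The number of steps is moderate, so the total loss of time is negligible compared with $|J|=q^{-2}$. Thus $U(t,s,s)$ and $V(t,s,s)$ are uniformly negligible for $(t,s)$ in a square of side $\ell_*$, whose centre we call $(t_c,y_c)$.

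\medskip\noindent\textsc{Step 6: conclusion.} Over this square, $U+(x-y)^2/A$ is bounded above by a negligible quantity for $|x-y|\le1/A$. So for $|s|\le A^{-3}$ the function
\[
U-s(x-y)-4\ell_*^{-2}\big((t-t_c)^2+(y-y_c)^2\big)
\]
has an interior maximum. If $\ell_*\ge10A$, this gives $h(s,-s)\le C/\ell_*$ with $C$ independent of $\ell_*$. The same argument for $V$ gives $h(s,-s)\ge-C/\ell_*$. As $\ell_*$ is an arbitrary moderate sequence, $\bH$ is uniformly negligible on a segment of length $1/C$ tangent to $K$ at $P$. By Taylor's formula, there are unit vectors $\nu$ such that $D^jH(p)[\nu,\dots,\nu]$ is negligible for each $j\ge2$. In the limit this contradicts (A1) at $\bar p$.
\end{proof}

\section{Stability of Clarke gradients}\label{s:usc}

In this section and the next we assume (A1) and (A2). Let $E_\lambda$ be the dilation of an ellipsoid $E$ by $\lambda$ about its centre.

\begin{pro}[No hidden slopes]\label{p:usc}
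Let $u_k$ be $E$-admissible and $L$-Lipschitz in $B_1$. Suppose that $u_k\to u$ uniformly and $\nabla u\in E$ almost everywhere. For every $\lambda'>1$, we have $\partial u_k\subset E_{\lambda'}$ in $B_{1/2}$ for large $k$.
\end{pro}

\begin{proof}
Subtracting a linear function, we assume that $E$ is centred at $0$. Then $\|Z\|=\mathsf s_E(Z)$ is a Euclidean norm. By (A2), we can fix $\lambda_*\in(1,\lambda')$ such that $\partial E_{\lambda_*}$ contains no degenerate point of $K$.

\medskip\noindent\textsc{Step 1: halving the error.} We claim that there is an integer $N$ with the following property. Let $0<s\le1/N$, $0\le\lambda-\lambda_*\le1/N$ and $R=s^{-N}$. If $v$ is $E$-admissible and $L$-Lipschitz in $B_R$, then
\[
v(X)-v(Y)\le\lambda\|X-Y\|+1\ \text{ in }B_R\quad\Longrightarrow\quad v(X)-v(0)\le(\lambda+s)\|X\|+\tfrac12\ \text{ in }B_R .
\]
Suppose this fails for every $N$. Let $f(r)=\lambda r+\frac12+2(1-e^{-sr/2})$, which is at most $(\lambda+s)r+\frac12$. Then
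\[
v(X)-v(Y)-f(\|X-Y\|)-16|Y|^2/R^2
\]
has a positive maximum at some $(\bar X,\bar Y)$. Set $\bar Z=\bar X-\bar Y$. We have $|\bar Y|\le R/4$ and $c\le\|\bar Z\|\le1/s$, where $c>0$ depends only on $L$ and $E$. In particular $f''\le-s^2/4$ near $\|\bar Z\|$. Let $e=\bar Z/|\bar Z|$ and let $P_1$ be the gradient of $f(\|\cdot\|)$ at $\bar Z$. For $Z$ in a fixed small ball,
\[
f(\|\bar Z+Z\|)\le f(\|\bar Z\|)+P_1\cdot Z-cs^2|Z|^2+C|\pi_eZ|^2 .
\]
The viscosity inequalities at $\bar X$ and $\bar Y$ give $\bH(P_1)\le0\le\bH(P_1+O(1/R))$. So some $P\in K$ is within $C/R$ of $P_1$. Set
\[
U(X)=v(\bar X+X)-v(\bar X)-P\cdot X,\qquad V(X)=v(\bar Y+X)-v(\bar Y)-P\cdot X .
\]
The penalization varies by $O(R^{-1/2})$ in $B_{\sqrt R}(\bar Y)$. Hence, along a subsequence $N\to\infty$, these functions form a wrinkle with $\Lambda=C/s^2$ and $\kappa=CR^{-1/2}$. Condition (ii) follows from admissibility, thanks to the term $\frac12$ in $f$. The limit of $P$ lies on $\partial E_{\lambda_*}$, which contradicts Proposition~\ref{p:wrinkle}.

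\medskip\noindent\textsc{Step 2: iteration.} For small $\eps>0$, set $a_j=2^{-j}\eps$, $s_j=a_j^{1/(2N)}$, and
\[
\lambda_0=\lambda_*,\quad\lambda_{j+1}=\lambda_j+s_j,\qquad r_0=1,\quad r_{j+1}=r_j-\sqrt{a_j}.
\]
For large $k$, the inequality
\[
u_k(X)-u_k(Y)\le\lambda_j\|X-Y\|+a_j\quad\text{in }B_{r_j}
\]
holds for $j=0$. It passes from $j$ to $j+1$. If $|X-Y|<\sqrt{a_j}$, apply Step 1 to $u_k(Y+a_j\,\cdot)/a_j$. Otherwise, use $s_j\|X-Y\|\ge a_j$. For small $\eps$ we have $\lambda_j\le\min(\lambda',\lambda_*+1/N)$ and $r_j\ge3/4$ for all $j$. We conclude by letting $j\to\infty$.
\end{proof}

\begin{cor}[Upper semi-continuity]\label{c:usc}
Let $u_k$ be equi-Lipschitz solutions converging uniformly to $u$ near $X$. If $X_k\to X$ and $\partial u_k(X_k)\ni P_k\to P$, then $P\in\partial u(X)$. Moreover, a Lipschitz solution which is differentiable at $X$ satisfies $\partial u(X)=\{\nabla u(X)\}$.
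\end{cor}

\begin{proof}
If $P\notin\partial u(X)$, there is a closed ball $E\not\ni P$ with $\partial u(X)$ in its interior. Then $\nabla u\in E$ near $X$, which contradicts Proposition~\ref{p:usc}. For the second statement, apply the first to the rescalings of $u$ at $X$.
\end{proof}

\section{Solutions in a half-space}\label{s:half}

We use orthonormal coordinates $X=(X',z)$ and $P=(P',P_z)$ of $\R^3$, and assume that the plane $\{z=0\}$ satisfies (A3). Let $\mathcal H$ be the set of $L$-Lipschitz functions on $\R^3$ that vanish for $z\le0$ and solve \eqref{eq:HJ} for $z>0$. It is compact for locally uniform convergence, and invariant under tangential translations and the dilations $w\mapsto w(r\,\cdot)/r$. Set
\[
I=\{(0,s):|s|\le L\},\qquad\mathcal C_w(X)=\conv(\partial w(X)\cup I).
\]
Since $|w|\le Lz_+$, every $w\in\mathcal H$ is $E$-admissible as soon as $E\supset I$. So the proof of Corollary~\ref{c:usc} gives, boundary points included,
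\begin{equation}\label{e:busc}
w_k\to w\text{ in }\mathcal H,\quad X_k\to X,\quad\mathcal C_{w_k}(X_k)\ni P_k\to P\quad\Longrightarrow\quad P\in\mathcal C_w(X).
\end{equation}

\subsection{Extreme slopes}

We set $\mathcal T=\{P\in K:\ P'\ne0,\ \xi_z(P)=0,\ P\cdot\xi(P)=0\}$.

\begin{lem}[Extreme slopes travel along half-lines]\label{l:line}
Let $w\in\mathcal H$, and let $\mathcal C\supset I$ be a compact convex set containing $\nabla w$ almost everywhere. Let $\bar P\notin I$ be an extreme point of $\mathcal C$ with $\bar P\in\partial w(X)$. Then $\bar P\in K$ and, with $\bar\xi=\xi(\bar P)$,
\[
\bar P\in\partial w(X-\tau\bar\xi),\qquad w(X-\tau\bar\xi)=w(X)-\tau\bar P\cdot\bar\xi\qquad\text{for all }\tau\ge0 .
\]
Moreover, either $\bar\xi_z<0$ or $\bar P\in\mathcal T$.
\end{lem}

\begin{proof}
The point $\bar P\neq0$ is extreme in $\partial w(X)$. It is thus a limit of gradients taken in $\{z>0\}$, and belongs to $K$. For small $\sigma$, there is a closed ball $E\not\ni\bar P$ containing $\mathcal C\setminus B_\sigma(\bar P)$, and hence $I$. Apply Corollary~\ref{c:prop} and let $\sigma\to0$. The half-line cannot enter $\{z<0\}$, so $\bar\xi_z\le0$. If $\bar\xi_z=0$, then $w$ is bounded on it, so $\bar P\cdot\bar\xi=0$.
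\end{proof}

\paragraph{Coordinates attached to $\bar P\in\mathcal T$.} The linear functions $y=\bar P'\cdot X'$ and $z$ are independent and vanish on $\bar\xi$. They are therefore space coordinates in the frame moving with $\bar\xi$. Using the coordinates $(t,x)$ with $x=(y,z)$, the function $v=w-\bar P\cdot X$ solves $v_t+\bar H(Dv)=0$ for $z>0$, where $\bar H(0)=0$ and $D\bar H(0)=0$. It satisfies $|v+y|\le Cz$ there. We set $N=D^2\bar H(0)$. The origin is non-degenerate for $\bar H$ exactly when $\bar P$ is non-degenerate.

\begin{lem}[Few tangent slopes]\label{l:T}
The set $\mathcal T$ is at most countable.
\end{lem}

\begin{proof}
By (A2), it suffices to show that a non-degenerate $\bar P\in\mathcal T$ is isolated. In the attached coordinates, points of $\mathcal T$ satisfy $\partial_{p_z}\bar H=0$ and $\partial_{p_y}\bar H+p\cdot D\bar H-\bar H=0$. Near $p=0$ this implies
\[
|D\bar H(p)|\le C|\bar H(p)|\le C(|Np|^2+|p|^3).
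\]
Non-degeneracy gives $|D\bar H(p)|\ge c(|Np|+|p|^2)$ near $0$. Hence $p=0$.
\end{proof}

\subsection{There are no cascades}

\begin{pro}[No cascades]\label{p:cascade}
For every $w\in\mathcal H$, there is $X\in\{z=0\}$ with $\partial w(X)\subset I$.
\end{pro}

\begin{proof}
Suppose that $\mathcal C_w\ne I$ everywhere on $\{z=0\}$.

\medskip\noindent\textsc{Step 1: a homogeneous cascade.} The restriction of $\mathcal C_w$ to $\{z=0\}$ is upper semi-continuous. By Baire's theorem, it has a point of continuity for the Hausdorff distance. Let $\mathcal C\ne I$ be its value there, and set
\[
\mathcal V=\{\tilde w\in\mathcal H:\ \nabla\tilde w\in\mathcal C\text{ a.e., and }\mathcal C_{\tilde w}=\mathcal C\text{ on }\{z=0\}\}.
\]
By \eqref{e:busc}, $\mathcal V$ is compact and contains the blow-ups of $w$ at that point. It is invariant under tangential translations. From now on $w$ denotes an element of $\mathcal V$.

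\medskip\noindent\textsc{Step 2: choice of a vertex.} Let $\bar P\notin I$ be an extreme point of $\mathcal C$. It belongs to $\partial w(X)$ at every boundary point. If $\xi_z(\bar P)<0$, the half-lines of Lemma~\ref{l:line} fill $\{z>0\}$. Then $\nabla w=\bar P$ almost everywhere there, by Corollary~\ref{c:usc}. This contradicts $w=0$ on $\{z=0\}$. Hence $\bar P\in\mathcal T$, and $\mathcal C$ has countably many extreme points.

There are at least two of them outside $I$. Indeed, if $\mathcal C=\conv(I\cup\{\bar P\})$, then $w$ depends only on $(\bar P'\cdot X',z)$ and is monotone in the first variable. Since $|w|\le Lz_+$, its translates in the direction $\bar P'$ converge to a function of $z$ alone, which cannot be in $\mathcal V$.

By (A3), at most one of these points is degenerate. Let $\mathcal C_0\ne\mathcal C$ be the convex hull of $I$ and of this point, if there is one. The vectors $e$ with $\max_{\mathcal C}P\cdot e>\max_{\mathcal C_0}P\cdot e$ form a non-empty open set. It is covered by the normal cones of $\mathcal C$ at the other extreme points, so one of these cones has an interior point $\bar e$. We have found a non-degenerate $\bar P\in\mathcal T\cap\mathcal C$ such that
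\begin{equation}\label{e:cone}
P\cdot e\le-c|P|\qquad\text{for all }P\in\mathcal C-\bar P\text{ and all }e\text{ near }\bar e .
\end{equation}
We pass to the coordinates attached to $\bar P$ and to the functions $v=w-\bar P\cdot X$.

\medskip\noindent\textsc{Step 3: a stationary critical set.} Among the non-empty compact subsets of $\{w-\bar P\cdot X:w\in\mathcal V\}$ that are invariant under translations in $t$, choose a minimal one $\mathcal A$. Let $S$ be the set of $x=(y,z)$, $z>0$, such that $0\in\partial v(t,x)$ for some $t$ and some $v\in\mathcal A$. By Lemma~\ref{l:line}, this inclusion persists at earlier times, with the same value of $v$. By minimality, every element of $\mathcal A$ is a limit of translates $v(\cdot+t_k,\cdot)$ with $t_k\to-\infty$. So Corollary~\ref{c:usc} shows that, for $x\in S$, we have $0\in\partial v(t,x)$ for all $t$ and all $v\in\mathcal A$, and $v(t,x)$ depends only on $x$.

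We shall prove that for all small $h>0$,
\begin{equation}\label{e:levels}
v(t,\cdot,h)\ \text{ maps }\ \{y:(y,h)\in S\}\ \text{ onto }\R .
\end{equation}
This is a contradiction. Indeed, for almost every $(t,h)$, the function $v$ is differentiable at $(t,y,h)$ for almost every $y$. By Corollary~\ref{c:usc}, $\partial_yv=0$ almost everywhere on the set in \eqref{e:levels}, so its image is a null set.

A translation of $w$ in $y$ shifts the values of $v$. It thus suffices to show that the value $0$ is attained, for $h$ below a threshold that does not depend on $\mathcal A$.

\medskip\noindent\textsc{Step 4: a maximum problem near one level.} Set $b=0$ if $N$ is invertible. Otherwise, let $b$ be the unit vector of $\ker N$ with $D^3\bar H(0)[b,b,b]<0$. For $0<\theta\le h$ and small $\delta>0$, set $\chi(s)=1-s^2/\theta^2$, $e(x)=\bar e-(0,Nx)$ and
\[
F=v(Y+re(x))-v(Y)+\delta r\,\chi(v(Y))\,(1+b\cdot x).
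\]
We maximize $F$ over $v\in\mathcal A$, $r\ge0$, and $Y=(t,x)$ with $0\le z\le h$ and $|v(Y)|\le\theta$. On this set $|x|\le Ch$. So \eqref{e:cone} holds for $e(x)$, and $v$ is non-increasing in that direction.

The supremum is positive. Indeed, $0$ is an extreme point of $\partial v(0)$, so $\nabla v$ takes arbitrarily small values in $\{z>0\}$, arbitrarily close to the origin.

Let $X=Y+re(x)$, and let $z_0$ be the smaller of the heights of $X$ and $Y$. We have $w(X)-w(Y)\le2L(z_0)_++Lr|e_z(x)|$. Applying \eqref{e:cone} to the ends of $I-\bar P$, we get $F\le2L(z_0)_+-(c-2\delta)r$. Hence $F>0$ implies $0<r\le Cz_0\le Ch$. By compactness and invariance of $\mathcal A$, the maximum is attained. At a maximum point, $X$ and $Y$ lie in $\{z>0\}$, and $\sigma:=\delta\chi(v(Y))$ is positive.

\medskip\noindent\textsc{Step 5: the maximum is on $\{z=h\}$.} Otherwise $(Y,r)$ is an interior maximum. We free $X$ by the penalization $|X-Y-re(x)|^2/\eps$, make the maximum strict, and let $\eps\to0$. This gives $P=(P_t,p)\in\partial v(X)$ and $\tilde P=(\tilde P_t,\tilde p)$ with
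\begin{gather*}
P_t+\bar H(p)\le0\le\tilde P_t+\bar H(\tilde p),\qquad P\cdot e(x)=-\sigma(1+b\cdot x),\\
\mu\tilde P=P+r(0,W),\qquad W=-Np+\sigma b,\qquad\mu=1-\delta r\chi'(v(Y))(1+b\cdot x).
\end{gather*}
By \eqref{e:cone}, $|P|$ is comparable to $\sigma$. The two inequalities give $P_t=O(\sigma^2)$, so $|p|$ is comparable to $\sigma$ too. They also give
\begin{equation}\label{e:vis}
\bar H(p)\le\mu\,\bar H\big((p+rW)/\mu\big).
\end{equation}
Set $p_s=p+sW$ for $0\le s\le r$, and $\omega=|Np|^2+\sigma^3$. For small $h$, we have $|p_s|\ge c\sigma$ and $|Np_s-Np|\le|Np|/2$. Since $Nb=0$, Taylor's formula gives, for small $\delta$,
\[
W\cdot D\bar H(p_s)=-Np\cdot Np_s+\tfrac{\sigma}{2}(p_s\cdot b)^2D^3\bar H(0)[b,b,b]+O(\sigma^2|Np|+\sigma^4)\le-c\,\omega .
\]
In the last inequality we used $|Np|^2+(p_s\cdot b)^2\ge c\sigma^2$. Thus $\bar H(p_r)\le\bar H(p)-cr\omega$.

On the other hand, $|\mu-1|\le C\delta r/\theta$. The derivative of $m\mapsto m\bar H(p_r/m)$ is the value of $\bar H-p\cdot D\bar H$ at $p_r/m$, which is $O(\omega)$ for $m$ near $1$. So \eqref{e:vis} yields $0\le r\omega(-c+C\delta/\theta)$. This is false for small $\delta$.

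\medskip\noindent\textsc{Step 6: conclusion.} Along a sequence $\delta\to0$, the maximizers $v_\delta$ and $Y_\delta=(0,x_\delta)$ converge to some $v\in\mathcal A$ and some $Y$ of height $h$, with $|v(Y)|\le\theta$. Suppose that $0\notin\partial v(Y)$. By Corollary~\ref{c:usc} and \eqref{e:cone}, $v_\delta$ decreases at a fixed rate in the direction $e(x_\delta)$, in a fixed neighbourhood of $Y$. As $r_\delta$ is bounded, $F\le-c'r_\delta+2\delta r_\delta<0$ for small $\delta$, which is absurd. Hence $0\in\partial v(Y)$. Letting $\theta\to0$ and using Corollary~\ref{c:usc} again, we obtain \eqref{e:levels}.
\end{proof}

\section{Strong traces}\label{s:trace}

\subsection{Blow-ups at typical points}

Let $u$ be as in Theorem~\ref{t:trace}. Extend it to a Lipschitz function on $\R^3$ and set $u_{X,r}(Y)=(u(X+rY)-u(X))/r$. The blow-ups at $X$ are the locally uniform limits of $u_{X,r}$ along sequences $r\to0$. Almost every $X_0\in\Sigma$ has the following properties.
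\begin{itemize}
\item[(T1)] The restriction of $u$ to $\Sigma$ is differentiable at $X_0$.
\item[(T2)] If $w$ is a blow-up at $X_0$ and $Y$ is tangent to $\Sigma$ at $X_0$, then $w(Y+\cdot)-w(Y)$ is a blow-up at $X_0$.
\end{itemize}
The first is Rademacher's theorem. For the second, let $O$ run through a countable base of $C(\R^3)$, and set $\Sigma_{O,j}=\{X\in\Sigma:u_{X,r}\notin O\text{ for all }r<1/j\}$. Almost every $X_0$ is a density point of each of these closed sets that contains it. Let $w=\lim u_{X_0,r_k}$. If its translate $\tilde w$ is not a blow-up, then $X_0\in\Sigma_{O,j}$ for some $j$ and some $O\ni\tilde w$. We can choose $X_k\in\Sigma_{O,j}$ with $(X_k-X_0)/r_k\to Y$. Then $u_{X_k,r_k}\to\tilde w\in O$, a contradiction.

Fix a point satisfying (T1), (T2) and the condition in (A3). Take it as the origin, with $\{z>0\}$ the tangent half-space to $Q$. We subtract from $u$ its value and its tangential differential at $0$. This translates $K$ and preserves the assumptions. Restricted to $\{z\ge0\}$ and extended by zero, the blow-ups form a compact set $\mathcal W\subset\mathcal H$, invariant under dilations and tangential translations.

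For $k\ge1$, set
\[
G(P)=\big(|P'|^2+P_z^2/k^2\big)^{1/2},\qquad m(w)=\operatorname{ess\,sup}G(\nabla w).
\]
Note that $G\le L/k$ on $I$.

\begin{lem}[Oscillations occur at all scales]\label{l:allscales}
Let $q>L/k$ with $q\notin G(\mathcal T)$. There are no $w^-,w^+\in\mathcal W$ with $m(w^-)<q<m(w^+)$.
\end{lem}

\begin{proof}
Suppose there are. Call $X$ \emph{steep} if $G>q$ at some point of $\partial u(X)$, and let $\Gamma_M=\{z>0,\ |X'|\le Mz\}$.

\medskip\noindent\textsc{Step 1: the highest steep point.} Fix a large $M$. Because of $w^+$, the cone $\Gamma_M$ contains steep points arbitrarily close to $0$. Let $r_j\to0$ be scales producing $w^-$. Let $z_j>0$ be the supremum of the heights of the steep points of $\Gamma_M\cap\{z\le r_j\}$, and let $X_j$ be one of these points with height at least $2z_j/3$. Corollary~\ref{c:usc} and $m(w^-)<q$ imply $z_j/r_j\to0$. So a subsequence of $u_{0,z_j}$ converges to some $w_M\in\mathcal W$ with
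\[
G(\nabla w_M)\le q\quad\text{a.e. in }\Gamma_M\cap\{z>1\}.
\]

We claim that $\limsup_{M\to\infty}m(w_M)\le q$. Given any points $Y_M$, let $R_M=M(1+|Y_M|)$. Every limit of $w_M(R_M\,\cdot)/R_M$ has its gradient in the ellipsoid $\{G\le q\}\supset I$. Since $Y_M/R_M\to0$, the claim follows from \eqref{e:busc}.

\medskip\noindent\textsc{Step 2: a diagonal limit.} Choose $j=j(M)$ large enough. Along a subsequence, the functions $u_M(Y)=u((X_j',0)+z_jY)/z_j$ then converge in $\{z>0\}$ to some $w\in\mathcal H$ with $m(w)\le q$. The points $X_j$ become points $Y_M\to\bar Y=(0,\bar z)$ with $2/3\le\bar z\le1$. There are $P_M\in\partial u_M(Y_M)$ with $G(P_M)>q$, and we may assume that $P_M\to\bar P$. By Corollary~\ref{c:usc}, $\bar P\in\partial w(\bar Y)$ and $G(\bar P)=q$. As $\bar P\notin\mathcal T$, Lemma~\ref{l:line} with $\mathcal C=\{G\le q\}$ gives $\bar P\in K$ and $\xi_z(\bar P)<0$.

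\medskip\noindent\textsc{Step 3: a higher steep point.} Choose $\tau$ such that $\bar Y-\tau\xi(\bar P)$ has height $5/2$. Set $\hat P_M=qP_M/G(P_M)$ and
\[
E^M=\{P:G(P+\hat P_M)\le2q\}.
\]
This ellipsoid contains $\{G\le q\}$ but not $P_M$. By Corollary~\ref{c:usc}, $G\le q+o(1)$ on $\partial u_M(Y)$, locally uniformly in $\{z>0\}$. By the parallelogram identity, the elements of $\partial u_M(Y)\setminus E^M$ are within $o(1)$ of $\bar P$. So Corollary~\ref{c:prop} applies to $u_M$ at $Y_M$, with a small fixed $\sigma$.

In the original variables, we get a steep point $X$ with height in $[2z_j,3z_j]$ and $|X'|\le(M+C)z_j$. For large $M$ it lies in $\Gamma_M\cap\{z\le r_j\}$, contradicting the definition of $z_j$.
\end{proof}

\subsection{Proofs of the trace theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
\textsc{Step 1: blow-ups are one-dimensional.} Suppose that $m(w^+)>L/k$ for some $w^+\in\mathcal W$ and some $k$. By Lemma~\ref{l:T}, there is $q\in(L/k,m(w^+))$ outside $G(\mathcal T)$. By Lemma~\ref{l:allscales}, $m\ge q$ on $\mathcal W$. But Proposition~\ref{p:cascade} gives a boundary point where $\partial w^+\subset I$. A blow-up of $w^+$ at that point belongs to $\mathcal W$ and has $m\le L/k$, a contradiction. Hence $m\le L/k$ on $\mathcal W$ for every $k$, and all the elements of $\mathcal W$ depend only on $z$.

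\medskip\noindent\textsc{Step 2: the normal derivative exists.} Let $f(z)=u(0,z)$, and suppose that
\[
\liminf_{z\to0^+}f(z)/z<s<\limsup_{z\to0^+}f(z)/z .
\]
Take $\eps>0$ and $b_j\to0$ with $f(b_j)\le(s-\eps)b_j$. Let $c_j$ maximize $f(z)-sz$ on $[0,b_j]$. The maximum is positive, so $c_j>0$. The Lipschitz bound gives $b_j\ge(1+\eps')c_j$ with $\eps'>0$ fixed. A blow-up $w$ at the scales $c_j$ depends only on $z$, and $w-sz$ has a local maximum at $z=1$. Hence $\bH\le0$ at $(P',P_z)=(0,s)$. Using minima, we get the opposite inequality. This holds for an interval of values of $s$, so $K$ contains a segment, contradicting (A1).

Therefore $f(z)/z$ has a limit $s$, and $sz$ is the only blow-up. This means that $u$ is differentiable at $0$. Its gradient belongs to $K$, since the blow-up is a solution. Corollary~\ref{c:usc}, applied to $u_{0,r}$, gives the non-tangential convergence of $\partial u$.
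\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:germ}]
A continuous weak $F_0$-solution is a strong $\mathfrak RF_0$-solution \cite[Theorem 1.1 and Subsection 3.3]{FIM}. This means that $\varphi_t+\mathfrak RF_0(t,x,D\varphi)\le0$, respectively $\ge0$, whenever a $C^1$ function $\varphi$ touches $u$ from above, respectively from below, at a point of $\Sigma$. Likewise, a weak solution of the Neumann problem is a strong $N$-solution \cite[Theorem 1.5]{FIM}. At a point given by Theorem~\ref{t:trace}, there are test functions of both kinds with gradient $P_0\in K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:time}]
No characteristic is tangent to $\{t=t_0\}$, so Theorem~\ref{t:trace} applies on each side of this plane where $u$ is defined. The spatial part of the trace is $Du(t_0,\cdot)$. Hence $Du(t_k,\cdot)\to Du(t_0,\cdot)$ almost everywhere whenever $t_k\to t_0$, and dominated convergence applies.
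\end{proof}

\subsection{On the assumptions}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
On any line, $H$ is a polynomial of degree $8$, so (A1) holds. Moreover $H\ge0$, and $H$ vanishes on the circles $|p-e_i|=1$, where $(e_1,e_2)$ is the standard basis. For $a\in\R^2$, the function
\[
g_{i,a}(x)=(x-a)\cdot e_i-|x-a|
\]
is non-positive, vanishes exactly on the ray $a+\R_+e_i$, and satisfies $H(Dg_{i,a})=0$ away from $a$. On the square $[0,1]^2$, set
\[
g=\max\{g_{1,(-1,0)},\ g_{1,(-1,1)},\ g_{2,(0,-1)},\ g_{2,(1,-1)}\}.
\]
Then $g<0$ inside the square, and $g\ge-d^2/2$, where $d$ is the distance to its boundary. For integers $k\ge1$ and $j$, define
\[
u(t,x)=2^{-k}g\big(2^kx-(j,1)\big)\qquad\text{for }x\in2^{-k}\big((j,1)+[0,1]^2\big),
\]
and set $u=0$ for $x_2\ge1$. This function is Lipschitz and tends to $0$ as $x_2\to0$.

It is a supersolution because it is stationary and $H\ge0$. On the edges of the squares it is differentiable with zero gradient, and $H(0)=0$. Inside a square it is a maximum of smooth solutions. So it is also a subsolution.

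Finally, every boundary point is within distance $2^{1-k}$ of a point of the line $x_2=2^{-k}$ directly above it, where $u=0$, and of the centre of a square, where $u=2^{-k}g(\frac12,\frac12)<0$. As $u=0$ on the boundary, $u$ is not differentiable there.
\end{proof}

\begin{pro}[Genericity]\label{p:generic}
For $H$ in a residual subset of $C^\infty(\R^2)$ with the Whitney topology, {\rm(A1)} and {\rm(A2)} hold, and {\rm(A3)} holds on $(0,T)\times\partial\Omega$ for every $C^1$ domain $\Omega$.
\end{pro}

\begin{proof}
We apply the jet and multijet transversality theorems \cite{GG} to the strata of three semi-algebraic sets.

The jets for which some $\nu\ne0$ satisfies $D^jH[\nu,\dots,\nu]=0$ for $j=2,\dots,5$ form a set of codimension at least $3$. It is generically avoided, which gives (A1).

The degenerate jets form a set of codimension $2$. So $\mathcal D$ is generically countable.

The pairs of degenerate jets with linearly dependent gradients form a set of codimension $5$, which pairs of distinct points generically avoid. Then no normal to $\partial\Omega$ is orthogonal to $DH(p)$ for two different $p\in\mathcal D$, which gives (A3).
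\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BLN} C.~Bardos, A.-Y.~Le Roux and J.-C.~N\'ed\'elec, \emph{First order quasilinear equations with boundary conditions}, Comm. Partial Differential Equations 4 (1979).
\bibitem{B} G.~Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991).
\bibitem{C} F.~H.~Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.
\bibitem{E} L.~C.~Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{FIM} N.~Forcadel, C.~Imbert and R.~Monneau, \emph{Non-convex coercive Hamilton--Jacobi equations: Guerand's relaxation revisited}, Pure Appl. Anal. 6 (2024), 1055--1089. Numbering refers to arXiv:2309.08224.
\bibitem{FIMg} N.~Forcadel, C.~Imbert and R.~Monneau, \emph{Germs for scalar conservation laws: the Hamilton--Jacobi equation point of view}, arXiv:2407.04318.
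\bibitem{FIMt} N.~Forcadel, C.~Imbert and R.~Monneau, \emph{The twin blow-up method for Hamilton--Jacobi equations in higher dimension}, ESAIM Control Optim. Calc. Var. 31 (2025), article 12.
\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.
\bibitem{G} J.~Guerand, \emph{Effective nonlinear Neumann boundary conditions for 1D nonconvex Hamilton--Jacobi equations}, J. Differential Equations 263 (2017), 2812--2850.
\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{LS} P.-L.~Lions and P.~Souganidis, \emph{Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions}, Rend. Lincei Mat. Appl. 28 (2017), 807--816.
\bibitem{M} R.~Monneau, \emph{Strictly convex Hamilton--Jacobi equations: strong trace of the gradient}, preprint, 2023.
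\bibitem{P} E.~Yu.~Panov, \emph{Existence of strong traces for quasi-solutions of multidimensional conservation laws}, J. Hyperbolic Differ. Equ. 4 (2007).
\bibitem{Pr} D.~Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987).
\bibitem{S} L.~Silvestre, \emph{Oscillation properties of scalar conservation laws}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{V} A.~Vasseur, \emph{Strong traces for solutions of multidimensional scalar conservation laws}, Arch. Ration. Mech. Anal. 160 (2001).
\end{thebibliography}

\end{document}
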